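\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\BBB{\mathcal{B}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{White's conjecture for several matroids and common bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the toric ideal of relations among the bases of several matroids on one ground set. It is generated by quadrics for any two matroids, each of which is graphic, cographic, sparse paving or strongly base orderable. For $t\geq 2$ such matroids it is generated in degree at most $t$, which is sharp. The governing condition is a common basis property studied by Seymour and White. We also reduce White's quadratic conjecture for arbitrary matroids to triples of bases.
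\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a matroid on a finite set $E$ with set of bases $\BBB(M)$. We identify a basis with its indicator vector in $\ZZ^E$, and write $e_x$ for the unit vector of $x\in E$. For a field $K$ and matroids $M_1,\dots,M_t$ on $E$, let $I_{M_1,\dots,M_t}$ be the kernel of
\[
K[y_{i,B}]_{1\le i\le t,\;B\in\BBB(M_i)}\longrightarrow K[z_1,\dots,z_t][\xi_x]_{x\in E},\qquad y_{i,B}\mapsto z_i\prod_{x\in B}\xi_x .
\]
This is the toric ideal of the Cayley sum of the base polytopes. For $t=1$ it is the toric ideal $I_M$ of a matroid. White \cite{White} conjectured that $I_M$ is generated by quadrics, and even by the quadrics that come from symmetric exchanges.

The stronger statement holds for graphic \cite{Blasiak}, sparse paving \cite{Bonin} and strongly base orderable matroids \cite{LM}. Han, Micha{\l}ek and Weigert \cite{HMW} showed that adding or removing one basis does not affect it. It was then proved for paving \cite{YY}, split \cite{BZ,Ercan} and regular matroids \cite{Ercan}. It is false in general, by an example of Larson \cite{Larson}. Quadratic generation is still open. Ercan \cite[Theorem E]{Ercan} proved that the least degree in which it can fail is four or an odd prime.

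These results concern one matroid at a time. We show that quadratic generation for two matroids is controlled by the following property.

\begin{defi}
A matroid $M$ has the \emph{common basis property} if the following holds for all $u\in\ZZ^E$ and all distinct $x,y\in E$. Whenever $u$ and $u+e_x-e_y$ are both sums of two bases, there are bases $A,B,B'$ with $u=A+B$ and $u+e_x-e_y=A+B'$.
\end{defi}

Laso\'n \cite{Lason} conjectured that every matroid has this property, reported that Seymour and White had studied the question, and related it to White's conjecture. Ercan \cite[Theorem 14.1]{Ercan} found binary counterexamples in every rank at least four. Our main results are the following.

\begin{thm}\label{thm:main}
Suppose that $M_1,\dots,M_t$ have the common basis property. Then $I_{M_1,\dots,M_t}$ is generated in degree at most $\max(2,t)$. Conversely, if $I_{M,N}$ is generated by quadrics for every matroid $N$ of rank one, then $M$ has the common basis property.
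\end{thm}

\begin{thm}\label{thm:classes}
Graphic, cographic, sparse paving and strongly base orderable matroids have the common basis property. Hence $I_{M,N}$ is generated by quadrics whenever each of $M$ and $N$ belongs to one of these classes.
\end{thm}

No relation between $M$ and $N$ is assumed. For instance, take $k$ spanning trees of one graph and $l$ spanning trees of a second graph with the same edge labels. Any other such list that uses each label equally often can be reached by changing two trees at a time. For $t=1$ we recover the quadratic generation statements of \cite{Blasiak,Bonin,LM} by one argument. The same method says something about all matroids.

\begin{thm}\label{thm:three}
If no matroid $M$ has a minimal generator of degree three in $I_M$, then $I_M$ is generated by quadrics for every matroid $M$.
\end{thm}

This leaves only the first of the degrees allowed by \cite[Theorem E]{Ercan}. We do not settle that case, so White's quadratic conjecture is not proved here.

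\section{Main Results}

By a \emph{base polytope} we mean the base polytope of an integer-valued submodular function. Its lattice points are, up to translation, the bases of a discrete polymatroid. The base polytope of a matroid $M$ is denoted by $P_M$. We use the following standard facts.

\begin{lemma}[\cite{Edmonds,Fujishige,HH}]\label{lem:facts}
Let $P\subset\RR^E$ be a base polytope.
\begin{enumerate}
\item Products, positive integer dilates and lattice translates of base polytopes are base polytopes. So are their nonempty intersections with boxes having integer bounds, and their images under replacing two coordinates by their sum. A base polytope inside $[0,1]^E$ is the base polytope of a matroid.
\item Every lattice point of $kP$ is a sum of $k$ lattice points of $P$.
\item All vertices of the intersection of two base polytopes are lattice points.
\item Every nonempty face $G$ of $P$ determines a partition of $E$ into \emph{blocks}. The affine hull of $G$ is obtained by fixing the coordinate sum on each block, and $G$ is the product of its projections to the blocks.
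\item If $a,b$ are lattice points of $P$ and $a_x>b_x$, then there is $y$ with $a_y<b_y$ such that $a-e_x+e_y$ and $b+e_x-e_y$ lie in $P$.
\end{enumerate}
\end{lemma}

A \emph{decomposition} of a lattice point $u\in kP$ is an ordered list of $k$ lattice points of $P$ with sum $u$. More generally, we consider ordered lists in which each position holds a basis of a prescribed matroid $M_i$. A \emph{$d$-move} changes at most $d$ entries of a list and keeps the sum. For $d\geq2$, the ideal $I_{M_1,\dots,M_t}$ is generated in degree at most $d$ exactly when any two lists with the same prescription and the same sum are connected by $d$-moves. Note that transposing two bases of the same matroid is a $2$-move.

\begin{defi}
Lattice points $u,u'$ of a base polytope $P$ are \emph{neighbours in $P$} if they lie in a face $G$ such that, on each block of $G$, the vector $u'-u$ is zero or of the form $e_x-e_y$.
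\end{defi}

The next lemma is a polyhedral form of the familiar alternating cycle argument from matroid intersection.

\begin{lemma}\label{lem:edge}
Let $P_1,\dots,P_t\subset\RR^E$ be base polytopes, let $s\in\ZZ^E$, and put
\[
X=\{(u_1,\dots,u_t)\in P_1\times\dots\times P_t : u_1+\dots+u_t=s\}.
\]
Any two lattice points of $X$ are joined by a sequence of lattice points of $X$ such that, for consecutive terms $u,u'$ and every $i$, the points $u_i,u_i'$ are neighbours in $P_i$.
\end{lemma}

\begin{proof}
Let $C$ be a lattice unit cube in $\RR^{\{1,\dots,t\}\times E}$. If the equations $\sum_i u_i=s$ have a solution in $C$, they cut out of $C$ a translate of a product of hypersimplices. By Lemma \ref{lem:facts}(1) and (3), all vertices of $X\cap C$ are therefore lattice points. As $C$ varies, these polytopes subdivide $X$, and the vertices of the subdivision are exactly the lattice points of $X$. Since $X$ is connected, so is the graph of the subdivision. It remains to examine one of its edges $[u,u']\subset X\cap C$.

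Let $D$ be the support of $u'-u$. On $D$ this vector has entries $\pm1$. Let $m=(u+u')/2$, and let $G_i$ be the smallest face of $P_i$ containing $m_i$. This face contains $u_i$ and $u_i'$. Form a bipartite graph with edge set $D$ as follows. One side is $E$, and the other side consists of the pairs $(i,S)$ with $S$ a block of $G_i$. The edge $(i,x)\in D$ joins $x$ to the pair $(i,S)$ with $x\in S$.

Let $W$ be the space of vectors supported on $D$ whose entries sum to zero at every vertex of this graph. For $w\in W$ and small $\varepsilon>0$, both points $m\pm\varepsilon w$ lie in $X\cap C$. Indeed, $m_i$ is in the relative interior of $G_i$, and the coordinates of $m$ on $D$ are not integers. As $[u,u']$ is an edge, $w$ is a multiple of $u'-u$.

On the other hand $u'-u\in W$, so no vertex of the graph has degree one, and the graph contains a cycle. Alternating signs on this cycle give a nonzero vector of $W$. Hence the cycle is all of $D$. Each vertex $(i,S)$ thus meets either no edge, or two edges on which $u'-u$ has opposite signs.
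\end{proof}

\begin{defi}
We say that $kP$ is \emph{$d$-linked} if any two of its lattice points of the form $u$ and $u+e_x-e_y$ have decompositions that differ in at most $d$ positions.
\end{defi}

Thus $M$ has the common basis property if and only if $2P_M$ is $1$-linked. Neighbours can differ in many coordinates, but this does not increase the number of positions needed.

\begin{lemma}\label{lem:glue}
If $kP$ is $d$-linked, where $d\le k$, then any two neighbours $u,u'$ in $kP$ have decompositions that differ in at most $d$ positions.
\end{lemma}

\begin{proof}
Let $kG$ be a face showing that $u,u'$ are neighbours, where $G$ is a face of $P$ with blocks $S_1,\dots,S_m$. Let $u^j$ agree with $u'$ on $S_j$ and with $u$ elsewhere. It lies in $kG$, because this face is a product. By assumption there are decompositions $(a^j_1,\dots,a^j_k)$ of $u$ and $(b^j_1,\dots,b^j_k)$ of $u^j$ that differ in at most $d$ positions. After permuting positions, separately for each $j$, we have $a^j_i=b^j_i$ for $i>d$. All these summands lie in $G$, since their averages do.

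Let $a_i$ be the vector that agrees with $a_i^j$ on $S_j$ for every $j$, and define $b_i$ in the same way. These are lattice points of $G$ by Lemma \ref{lem:facts}(4). They satisfy $\sum a_i=u$, $\sum b_i=u'$, and $a_i=b_i$ for $i>d$.
\end{proof}

\begin{lemma}\label{lem:allk}
If $M$ has the common basis property, then $kP_M$ is $1$-linked for every $k\geq1$.
\end{lemma}

\begin{proof}
This is clear for $k\le2$. Let $k\geq3$ and use induction. Suppose that $u$ and $u'=u+e_x-e_y$ are distinct lattice points of $kP_M$. Apply Lemma \ref{lem:edge} with $s=u+e_x$ to the three base polytopes
\[
P_M,\qquad (k-1)P_M,\qquad [e_x,e_y].
\]
There are lattice points of $X$ with last entry $e_x$, and others with last entry $e_y$. Hence some step of a connecting sequence leads from a point $(C,v,e_x)$ to a point $(C',v',e_y)$. Here $C+v=u$ and $C'+v'=u'$, and $v,v'$ are neighbours in $(k-1)P_M$.

By induction and Lemma \ref{lem:glue}, $v$ and $v'$ have decompositions that differ in at most one position. So $u$ and $u'$ have decompositions that agree outside two positions. The sums over these two positions differ by $e_x-e_y$. The common basis property lets us rewrite both pairs so that they share a basis.
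\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $t=1$ and $M=M_1$. We show by induction on $k$ that the decompositions of a lattice point $s\in kP_M$ are connected by $2$-moves. We may assume $k\geq 3$. Decompositions with the same first entry are connected by induction. By Lemma \ref{lem:edge} for $P_M$ and $(k-1)P_M$, it is enough to consider first entries $C,C'$ for which $s-C$ and $s-C'$ are neighbours in $(k-1)P_M$. By Lemmas \ref{lem:allk} and \ref{lem:glue}, these two points have decompositions that differ in at most one position. Putting $C$ and $C'$ in front gives two lists related by a $2$-move.

Now let $t\geq2$. Consider the lists with sum $s$ that contain $k_i$ bases of $M_i$, where we discard the matroids with $k_i=0$. Record a list by the partial sums $u_i\in k_iP_{M_i}$. Lists with the same record are connected by $2$-moves, by the first paragraph. Lemma \ref{lem:edge} joins any two records by steps in which each $u_i$ is replaced by a neighbour. By Lemmas \ref{lem:allk} and \ref{lem:glue}, such a step is realized by two lists that differ in at most one basis of each matroid. This is a $t$-move.

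For the converse, suppose that $u$ and $u+e_x-e_y$ are sums of two bases of $M$. Let $N$ have the two bases $\{x\}$ and $\{y\}$. Consider the lists with sum $u+e_x$ that consist of two bases of $M$ followed by one basis of $N$. Both possible last entries occur, so some $2$-move changes the last entry from $\{x\}$ to $\{y\}$. This move keeps one of the two bases of $M$, which is the required common basis.
\end{proof}

\begin{ex}
The degree bound is sharp. For $t\geq2$ let $E=\ZZ/t\ZZ$, and let $M_i$ be the graphic matroid with bases $\{i\}$ and $\{i+1\}$. Exactly two lists take one basis from each $M_i$ and use every element once. They differ in all $t$ positions.
\end{ex}

We turn to Theorem \ref{thm:classes}. Putting $T=u-e_y$, we can restate the common basis property as follows. An \emph{instance} is a multiset $T$ together with elements $x,y$ such that $T+x$ and $T+y$ are both sums of two bases. A \emph{solution} is a splitting $T=A+F$ such that $A$, $F+x$ and $F+y$ are bases. We allow $x=y$, in which case a solution always exists. An instance is \emph{reduced} if $T(S)<2\rk S$ for every set $S$ of positive rank, where $T(S)$ counts the elements of $T$ in $S$ with multiplicity. In a reduced instance of rank $r$, the multiset $T$ is a set of $2r-1$ elements without loops or parallel pairs.

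\begin{lemma}\label{lem:reduce}
If an instance in $M$ is not reduced, then there is an instance in a contraction of $M$ of smaller rank, each solution of which extends to a solution of the given instance.
\end{lemma}

\begin{proof}
We always have $T(S)\le2\rk S$, so there is a flat $S$ of positive rank with $T(S)=2\rk S$. Applying the same inequality to $T+x$ and $T+y$ shows that $x,y\notin S$. In a decomposition of $T+x$ or $T+y$, each of the two bases meets $S$ in a basis of $S$. Hence the part of $T$ outside $S$, together with $x$ and $y$, is an instance in $M/S$. The part of $T$ inside $S$ is a sum of two bases of $S$. Given a solution $(A,F)$ in $M/S$, add one of these to $A$ and the other to $F$.
\end{proof}

The graphic case below uses a reduction at a vertex of small degree, as in \cite{FRS,Blasiak}. The last case uses the colouring argument of Davies and McDiarmid \cite{DM}, which also underlies \cite{LM}.

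\begin{proof}[Proof of Theorem \ref{thm:classes}]
\emph{Graphic matroids.} We may assume that the graph is connected, with $n\geq2$ vertices, and we allow $x$ and $y$ to be any pairs of distinct vertices. A solution splits $T$ into a spanning tree $A$ and a spanning forest $F$ with two components, which separate the ends of $x$ and also the ends of $y$. We use induction on $n$. If $n=2$, take $F=\emptyset$.

Let $n\geq3$. By Lemma \ref{lem:reduce} we may assume that the instance is reduced. Then $T$ is a Laman graph: it has $2n-3$ edges, and any $m\geq2$ vertices span at most $2m-3$ edges. Conversely, a Laman graph forms an instance with any two pairs of distinct vertices, by the theorem of Nash-Williams \cite{NW}. Every vertex of $T$ has degree at least two.

Suppose that a vertex $v$ has degree two, with neighbours $p$ and $q$. Then $T-v$ is a Laman graph. If $\{x,y\}\neq\{vp,vq\}$, we may assume that neither $x$ nor $y$ equals $vp$. Replace $v$ by $p$ in $x$ and $y$, and solve the resulting instance on $T-v$. Adding $vp$ to $F$ and $vq$ to $A$ solves the original instance. If $\{x,y\}=\{vp,vq\}$, split $T-v$ into a spanning tree $A_0$ and a forest $F_0$ whose two components separate $p$ from $q$. Then $A=F_0+vp+vq$ and $F=A_0$ form a solution, in which $v$ is isolated in $F$.

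Otherwise all degrees are at least three. Since $\sum_v(4-\deg v)=6$, at least six vertices have degree three. One of them, say $v$, is not an end of $x$ or $y$. By Laman's reduction \cite{Laman}, its neighbours can be named $p,q,w$ so that $T-v+pq$ is a Laman graph. Solve the instance on this graph. In the part containing $pq$ replace this edge by $vp$ and $vq$, and add $vw$ to the other part. This does not change which of the old vertices are connected in either part, so we obtain a solution.

\emph{Cographic matroids.} The common basis property is preserved by duality. Indeed, complementing all bases replaces $u$ by $(2,\dots,2)-u$ and interchanges $x$ and $y$.

\emph{Sparse paving matroids.} A matroid of rank $r$ is sparse paving when no two of its dependent $r$-sets differ in exactly one element. This class is closed under minors, so we may assume that the instance is reduced. If $r=1$, take $F=\emptyset$. If $r=2$, then $T$ meets three parallel classes, and for $F$ we take an element of $T$ whose class contains neither $x$ nor $y$.

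Let $r\geq3$ and $T'=T\setminus\{x,y\}$. An $(r-1)$-subset $F$ of $T'$ can fail to give a solution for three reasons: $F+x$ is dependent, $F+y$ is dependent, or $T\setminus F$ is dependent. Call two subsets adjacent if they differ in exactly one element. Adjacent subsets cannot fail for the same reason. It therefore suffices to find four pairwise adjacent subsets.

If $r\geq4$, then $|T'|\geq2r-3\geq r$, and we use the $(r-1)$-subsets of one $r$-set. If $r=3$ and $|T'|=5$, we use the four pairs through one element. Two cases with $r=3$ remain.

Suppose $|T'|=4$, say $T=T'+x$. The six pairs in $T'$ form three partitions of $T'$, and pairs from different partitions are adjacent. Since $T\setminus F=(T'\setminus F)+x$, all failures for the first and third reasons occur in a single partition. All failures for the second reason also occur in a single partition. A remaining partition gives a solution.

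Suppose $T'=\{a,b,c\}$. If all three pairs fail, they do so for different reasons. We may assume that $\{b,c\}$ fails for the third reason, so $\{a,x,y\}$ is dependent. One of $\{a,b,x\}$ and $\{a,c,x\}$ is then dependent as well, which is impossible.

\emph{Strongly base orderable matroids.} Regard repeated elements of $T+x+y$ as distinct copies. Write $T+x$ as a sum of two bases. Strong base orderability gives a perfect matching of $T+x$ such that choosing one element from each matched pair always yields a basis. Similarly we get a perfect matching of $T+y$. The union of the two matchings consists of even cycles, possibly of length two, and one path from $x$ to $y$. The path starts in the first matching and ends in the second, so its length is even. Hence there is a proper colouring with two colours, and $x$ and $y$ receive the same colour. Let $F+x+y$ be their colour class and let $A$ be the other class. Then $A$, $F+x$ and $F+y$ are bases.

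The last assertion of the theorem follows from Theorem \ref{thm:main}.
\end{proof}

The result for two matroids also applies to the product of their matroidal ideals. This gives the quadratic form of the conjecture of Herzog and Hibi \cite{HH} for these polymatroids.

\begin{cor}
If $M$ and $N$ have the common basis property, then the toric ideal of the discrete polymatroid with bases $\{A+B: A\in\BBB(M),\ B\in\BBB(N)\}$ is generated by quadrics.
\end{cor}

\begin{proof}
Take two lists $(A_i+B_i)_{i\le k}$ and $(A_i'+B_i')_{i\le k}$ with the same sum. By Theorem \ref{thm:main}, $2$-moves connect $(A_1,\dots,A_k,B_1,\dots,B_k)$ to $(A'_1,\dots,A'_k,B'_1,\dots,B'_k)$. Each of them changes at most two of the sums $A_i+B_i$.
\end{proof}

The hypothesis of Theorem \ref{thm:main} can fail, as shown by Ercan \cite{Ercan}. Here is a short verification in rank four.

\begin{ex}
Let $\Omega$ consist of the eight vectors of $\mathbb{F}_2^4$ with first coordinate $1$. Its dependent four-element subsets are the affine planes, so the complement of a basis in $\Omega$ is a basis. Choose distinct $o,y\in\Omega$, and put $T=\Omega\setminus\{o\}$ and $x=y+o$. Let $M$ be the binary matroid on $T+x$.

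For a three-element set $F\subset T$, the set $T\setminus F$ is a basis exactly when $F$ spans a hyperplane avoiding $o$. Such a hyperplane contains exactly one of $x$ and $y$, and both cases occur. So $(T,x,y)$ is an instance without a solution. Consequently $I_{M,N}$ has a minimal cubic generator when $N$ has the bases $\{x\}$ and $\{y\}$.
\end{ex}

For arbitrary matroids we obtain a weaker form of linking by identifying the two elements $x$ and $y$. Let $\mathrm{Q}_k$ be the statement that, in every matroid, any two lists of $k$ bases with the same sum are connected by $2$-moves.

\begin{lemma}\label{lem:merge}
Let $k\geq2$. If $\mathrm{Q}_k$ holds, then $kP$ is $2$-linked for every base polytope $P$.
\end{lemma}

\begin{proof}
We first recall why $\mathrm{Q}_k$ extends to all base polytopes; compare \cite{LM,Ercan}. Suppose that two entries $a,b$ of a decomposition of $s$ satisfy $a_x\geq b_x+2$. The exchange in Lemma \ref{lem:facts}(5) then strictly decreases the sum of the squared norms of the entries. So $2$-moves bring all entries into the cube $\lfloor s/k\rfloor+[0,1]^E$. Inside this cube the polytope is a translate of a matroid base polytope, and $\mathrm{Q}_k$ applies.

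Now let $u$ and $u'=u+e_x-e_y$ be distinct lattice points of $kP$. Let $\pi$ be the map that replaces the coordinates $x$ and $y$ by their sum. For $j\in\{1,2\}$ and a lattice point $w\in j\pi(P)$, let $L_j(w)$ be the set of $x$-coordinates of the lattice points in $jP\cap\pi^{-1}(w)$. This fibre is the intersection of $jP$ with a box having integer bounds, so $L_j(w)$ is a nonempty interval of integers.

Decompositions of $u$ and $u'$ project to two decompositions of $\pi(u)=\pi(u')$. Join them by a nonempty sequence of $2$-moves in $\pi(P)$, allowing a trivial move. To a move in positions $p,q$ of a list $(w_1,\dots,w_k)$ attach the interval
\begin{equation}\label{eq:interval}
L_2(w_p+w_q)+\sum_{i\neq p,q}L_1(w_i).
\end{equation}
It contains $\sum_i L_1(w_i)$, computed either before or after the move. Thus the intervals of consecutive moves meet. The first contains $u_x$ and the last contains $u_x+1$, so one of them contains both numbers.

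For that move, write $u_x$ as a sum of elements of the $k-1$ intervals in \eqref{eq:interval}. Since $u_x$ is not the largest possible sum, one summand can be increased by one. The corresponding lattice points of $2P$ and $P$ add up to $u$ before this change and to $u'$ after it. Finally, split the points of $2P$ by Lemma \ref{lem:facts}(2), using the same splitting if that summand has not changed. The resulting decompositions of $u$ and $u'$ differ in at most two positions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The hypothesis is $\mathrm{Q}_3$, so it is enough to show that $\mathrm{Q}_k$ implies $\mathrm{Q}_{k+1}$ for $k\geq3$. Fix a matroid $M$ and a lattice point $s\in(k+1)P_M$. By $\mathrm{Q}_k$, two decompositions of $s$ that share a basis are connected by $2$-moves.

By Lemma \ref{lem:edge} for $P_M$ and $kP_M$, it remains to consider first entries $C,C'$ such that $s-C$ and $s-C'$ are neighbours in $kP_M$. By Lemmas \ref{lem:merge} and \ref{lem:glue}, these two points have decompositions that agree in at least $k-2\geq1$ positions. Putting $C$ and $C'$ in front gives two decompositions of $s$ that share a basis.
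\end{proof}

\end{document}
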